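\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\WZ}{\mathcal W(\mathcal Z)}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Polynomial approximation with arbitrary doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every doubling weight on $[-1,1]$, and more generally for every doubling measure, we establish a Jackson type estimate and a matching inverse theorem for approximation by algebraic polynomials in weighted $L_p$, $0<p<\infty$. Nothing is assumed about the zeros, the singularities or the oscillation of the weight. Our modulus of smoothness is an average of normalized divided differences, and we show that moduli of order $r\ge2$ built on equally spaced differences cannot serve for all doubling weights. We also determine, for each doubling measure, all exponents with which the sharp forms of the two theorems hold. In particular, the inverse theorem holds with the optimal exponent $\min\{p,2\}$ for all $A_\infty$ weights and, if $p=2$, only for them.
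\end{abstract}

\section{Introduction}

This paper is devoted to direct and inverse theorems for polynomial approximation with a weight of which only the doubling property is known. We begin with the terminology. A finite nonzero Borel measure $\mu$ on $[-1,1]$ is \emph{doubling} if $\mu(2I\cap[-1,1])\le L\mu(I)$ for all intervals $I\subset[-1,1]$, where $\lambda I$ is concentric with $I$ and has length $\lambda|I|$. If $d\mu=w\,dx$, then $w$ is called a doubling weight. Let $\Pi_n$ be the space of polynomials of degree $<n$. For $0<p<\infty$, put
\[
\|f\|_S:=\Big(\int_S|f|^p\,d\mu\Big)^{1/p},\qquad E_n(f)_S:=\inf_{P\in\Pi_n}\|f-P\|_S ,
\]
omitting $S$ when $S=[-1,1]$. Also, $\vp(x):=\sqrt{1-x^2}$ and $\rho_n(x):=\vp(x)/n+1/n^2$.

Mastroianni and Totik \cite{mt2000,mt2001} developed approximation theory for doubling weights mainly in terms of the averages $w_n(x):=\rho_n(x)^{-1}\mu([x-\rho_n(x),x+\rho_n(x)])$; see also \cite{k1}. For $w$ itself, matching theorems were obtained for special weights in \cite{mt2001,dbmr}. Kopotun \cite{k2} then proved them for all $0<p<\infty$ and all weights from a class $\WZ$. These are the doubling weights that are comparable to $w_n$ outside the $\rho_n$-neighborhoods of a fixed finite set $\mathcal Z$. He singled out general doubling weights as a natural and apparently very hard open case. The later papers \cite{k3,kls1} deal with the uniform norm and with Jacobi weights.

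We settle the general case. With the modulus $\omega_r$ defined in \eqref{mod}, we prove for \emph{every} doubling measure, $0<p<\infty$ and $r\in\N$ that
\[
E_n(f)\le C\omega_r(f,1/n),\qquad n\ge r
\]
(Theorem~\ref{jackson}), and that the inverse estimate
\begin{equation}\label{Iq}
\omega_r(f,1/n)\le Cn^{-r}\Big(\sum_{k=1}^nk^{rq-1}E_k(f)^q\Big)^{1/q},\qquad n\ge1,
\end{equation}
holds with $q=\min\{1,p\}$ (Theorem~\ref{inverse}). For $w\in\WZ$ and small steps, $\omega_r$ is equivalent to the modulus of \cite{k2}. The form of the modulus has to change, however. We construct a doubling weight for which no modulus made of equally spaced differences of order $r\ge2$ and boundedly many local correction terms satisfies both estimates (Theorem~\ref{counter}).

Estimate \eqref{Iq} becomes stronger as $q$ grows, and the direct estimate has the stronger form
\begin{equation}\label{Ds}
n^{-r}\Big(\sum_{k=r}^nk^{rs-1}E_k(f)^s\Big)^{1/s}\le C\omega_r(f,1/n),\qquad n\ge r.
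\end{equation}
Such refinements go back to M.~F.~Timan. For $1<p<\infty$ and Jacobi weights, they are known with $q=\min\{p,2\}$ and $s=\max\{p,2\}$ from the work of Totik \cite{t} (for $w\equiv1$), Dai and Ditzian \cite{dd}, and Dai, Ditzian and Tikhonov \cite{ddt}; see also \cite{kls2}. For trigonometric approximation with Muckenhoupt $A_p$ weights, see \cite{ak,vin}. We find all admissible exponents for every doubling measure.
\begin{itemize}
\item If $q>\min\{1,p\}$, then \eqref{Iq} holds if and only if $q\le\min\{p,2\}$ and $\mu$ satisfies an explicit Carleson type condition (Theorem~\ref{sharpinv}). All $A_\infty$ weights satisfy it, and these include $\WZ$. Thus the inverse theorem of \cite{k2} for $p>1$ is improved even in its own class. For the whole doubling class, $q=\min\{1,p\}$ is best possible.
\item If $s<\infty$, then \eqref{Ds} holds if and only if $p>1$, $s\ge\max\{p,2\}$, and $\mu$ satisfies the $A_p$ condition on all intervals $U$ with $3U\subset[-1,1]$ (Theorem~\ref{sharpdir}).
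\end{itemize}
As in \cite{k2}, the case $p=\infty$ is not considered.

Several of our tools have a history. Measuring smoothness by local approximation or by local averages of differences is an idea of Brudnyi \cite{bru} and Ivanov \cite{iv}; see \cite{dp} for a recent use. The point here is that every node is averaged with respect to $\mu$. As in \cite{k2}, we prove the direct theorem by gluing local approximants and use realizations instead of $K$-functionals. Lemma~\ref{bern} is a form of Peetre's maximal function argument, which Dai \cite{dai} applied to doubling weights. For $p=q=2$, our Carleson condition is a variant of those of Fefferman, Kenig and Pipher \cite{fkp} and Buckley \cite{bu}. The examples adapt constructions of Kahane \cite{ka} and of Fefferman and Muckenhoupt \cite{fm}.

Here is the plan of the paper. Section~\ref{sdoub} collects facts about doubling measures. The modulus is defined in Section~\ref{smod} and compared with local approximation in Section~\ref{sloc}. Sections~\ref{sjack}--\ref{sinv} contain the direct theorem, polynomial inequalities and the inverse theorem. After the preparations in Section~\ref{saux}, the sharp estimates are characterized in Sections~\ref{ssharpinv} and~\ref{ssharpdir}. The counterexample is in Section~\ref{scounter}.

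\section{Doubling measures and the Chebyshev partition}\label{sdoub}

Throughout, $\mu$ is a doubling measure, $0<p<\infty$, $r\in\N$, $\tau:=\min\{1,p\}$, and functions are real valued. Positive constants $c,C$ depend only on $r$, $p$, $L$ and the auxiliary parameters of the statement at hand. From Section~\ref{saux} on, they may also depend on $\mu$, $q$ and $s$. We write $a\sim b$ if $ca\le b\le Ca$.

Let $\ell(S):=\int_Sdx/\vp$ be the length of $S$ in the variable $\theta=\arccos x$. Since the sine is concave on $[0,\pi]$, for an interval $J$ and a measurable $S\subset J$ we have
\begin{equation}\label{len}
|J|\sim\ell(J)\max_J\vp,\qquad c\Big(\frac{\ell(S)}{\ell(J)}\Big)^2\le\frac{|S|}{|J|}\le C\frac{\ell(S)}{\ell(J)}.
\end{equation}
It is standard that there are $\sigma,\eta>0$, depending only on $L$, such that
\begin{equation}\label{doub}
c\Big(\frac{|I|}{|J|}\Big)^\sigma\le\frac{\mu(I)}{\mu(J)}\le C\Big(\frac{|I|}{|J|}\Big)^\eta
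\qquad\text{for intervals } I\subset J\subset[-1,1].
\end{equation}
In particular, $\mu$ has no atoms. By \eqref{len}, we may assume that \eqref{doub} also holds with $\ell$ in place of $|\cdot|$. By Markov's inequality, $Q\in\Pi_r$ satisfies $|Q|\ge\frac12\max_J|Q|$ on a subinterval of $J$ of length $c|J|$. Hence
\begin{equation}\label{normeq}
\|Q\|_J\sim\mu(J)^{1/p}\max_J|Q|,\qquad Q\in\Pi_r .
\end{equation}

For $n\in\N$ and $1\le i\le n$, let $I_i:=[\cos(i\pi/n),\cos((i-1)\pi/n)]$. Let $J_i$ be the union of those $I_k$ with $|k-i|\le1$, and put $\br{i,k}:=1+|i-k|$. We use the following facts without further comment.
\begin{itemize}
\item $|I_i|\sim|J_i|\sim n^{-2}\min\{i,n+1-i\}\sim n^{-1}\max_{I_i}\vp\sim\rho_n(x)$ for $x\in J_i$.
\item $\mu(I_k)\le C\br{i,k}^\sigma\mu(I_i)$.
\item $|x-y|\le C\br{i,k}^2|I_i|$ for $x\in I_i$, $y\in I_k$. Hence $\max_{I_k}|Q|\le C\br{i,k}^{2r}\max_{I_i}|Q|$ for $Q\in\Pi_r$.
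\end{itemize}

\begin{lemma}\label{unity}
Let $\lambda>0$ and $n\ge r$. There are polynomials $T_1,\dots,T_n$ of degree $\le n-r$, nonnegative on $[-1,1]$, such that $\sum_iT_i=1$, $T_i\ge c$ on $I_i$, and $T_i\le C\br{i,k}^{-\lambda}$ on $I_k$.
\end{lemma}

\begin{proof}
Let $\kappa:=\lceil\lambda\rceil$ and $m:=\lfloor(n-r)/\kappa\rfloor+1$, so that $cn\le m\le n$. Let $K(u)$ be the multiple of $(\sin(mu/2)/\sin(u/2))^{2\kappa}$ with $\int_{-\pi}^\pi K=1$. This Jackson kernel is an even trigonometric polynomial of degree $\le n-r$. It satisfies $K(u)\le Cn(1+n|u|)^{-2\kappa}$ for $|u|\le\pi$ and $K(u)\ge cn$ for $|u|\le\pi/n$. It remains to put
\[
T_i(\cos\theta):=\int_{(i-1)\pi/n\le|u|\le i\pi/n}K(\theta-u)\,du .\qedhere
\]
\end{proof}

\section{Moduli of smoothness}\label{smod}

For distinct points $x_0,\dots,x_r$, define the normalized divided difference
\[
D(f;x_0,\dots,x_r):=\sum_{i=0}^r\frac{f(x_i)}{\prod_{j\ne i}(x_i-x_j)}\Bigg/\sum_{i=0}^r\frac1{\prod_{j\ne i}|x_i-x_j|}.
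\]
It vanishes for $f\in\Pi_r$, and $|D|\le\max_i|f(x_i)|$. For equally spaced nodes, it is $2^{-r}$ times the usual $r$th difference. Let $B(x,t):=\{y\in[-1,1]:|\arccos x-\arccos y|\le t\}$. The \emph{modulus of smoothness} of $f\in L_p(\mu)$ is
\begin{equation}\label{mod}
\omega_r(f,t):=\left(\int_{-1}^1\frac{1}{\mu(B(x,t))^r}\int_{B(x,t)^r}|D(f;x,y_1,\dots,y_r)|^p\,d\mu(y_1)\cdots d\mu(y_r)\,d\mu(x)\right)^{1/p}.
\end{equation}
The nodes are distinct almost everywhere, and \eqref{mod} depends only on the class of $f$ in $L_p(\mu)$. In the proofs we mostly use the discrete counterpart
\[
\E_{r,n}(f):=\Big(\sum_{i=1}^nE_r(f)_{J_i}^p\Big)^{1/p}.
\]
Clearly, $\E_{r,n}^\tau$ is subadditive and $\E_{r,n}(f)\le CE_r(f)\le C\|f\|$.

\section{Degree of local approximation}\label{sloc}

\begin{lemma}\label{whitney}
For every interval $J\subset[-1,1]$ and $f\in L_p(\mu)$,
\[
E_r(f)_J^p\sim\mu(J)^{-r}\int_{J^{r+1}}|D(f;x_0,\dots,x_r)|^p\,d\mu(x_0)\cdots d\mu(x_r).
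\]
\end{lemma}

\begin{proof}
For $Q\in\Pi_r$ we have $|D(f;x_0,\dots,x_r)|^p\le\sum_i|(f-Q)(x_i)|^p$. So the right side is at most $(r+1)E_r(f)_J^p$.

Conversely, split $J$ into $2r$ equal parts and let $x_i$, $1\le i\le r$, lie in the part with number $2i$. Let $Q=\sum_if(x_i)l_i\in\Pi_r$ be the Lagrange interpolant. Then $|l_i|\le C$ on $J$, and
\[
|f(x)-Q(x)|=\Big(1+\sum_{i=1}^r|l_i(x)|\Big)|D(f;x,x_1,\dots,x_r)| .
\]
Thus $E_r(f)_J^p\le C\int_J|D(f;x,x_1,\dots,x_r)|^pd\mu(x)$. Now average over $x_1,\dots,x_r$, noting that each part has measure $\ge c\mu(J)$.
\end{proof}

\begin{lemma}\label{chain}
Let $Q_i\in\Pi_r$ be a best approximant to $f$ on $J_i$, and let $e_i:=\|f-Q_i\|_{J_i}$. There is $\lambda_0=\lambda_0(r,p,L)$ such that
\begin{equation}\label{chain1}
\sum_{i,k}\br{i,k}^{-\lambda_0}\|f-Q_i\|_{I_k}^p\le C\E_{r,n}(f)^p .
\end{equation}
Also, if an interval $U$ meets at most $K$ of the intervals $I_l$, then
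\begin{equation}\label{chain2}
E_r(f)_U^p\le C(K)\sum_{l:\,I_l\cap U\ne\emptyset}e_l^p .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|Q_l-Q_{l+1}\|_{I_l}\le C(e_l+e_{l+1})$. By \eqref{normeq}, it follows that $\|Q_l-Q_{l+1}\|_{I_k}\le C\br{l,k}^{2r+\sigma/p}(e_l+e_{l+1})$. Telescoping gives, with $\beta:=2rp+\sigma+p$,
\[
\|f-Q_i\|_{I_k}^p\le C\br{i,k}^\beta\sum_{\min\{i,k\}\le l\le\max\{i,k\}}e_l^p .
\]
This implies \eqref{chain2}. A given $l$ occurs for at most $2m$ pairs with $\br{i,k}=m$, so \eqref{chain1} holds with $\lambda_0:=\beta+3$.
\end{proof}

\begin{lemma}\label{equiv}
If $0<a\le nt\le b$, then $\omega_r(f,t)\sim\E_{r,n}(f)$, with constants that may depend on $a$ and $b$.
\end{lemma}

\begin{proof}
Let $U_i$ be the union of the $I_k$ with $|k-i|\le b+1$. For $x\in I_i$ we have $B(x,t)\subset U_i$ and $\mu(B(x,t))\sim\mu(U_i)$. Lemma~\ref{whitney} and \eqref{chain2} give
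\[
\omega_r(f,t)^p\le C\sum_iE_r(f)_{U_i}^p\le C\E_{r,n}(f)^p .
\]

Conversely, let $m:=n\lceil3\pi/a\rceil$, and let $J$ be one of the intervals $J_i$ of the partition of order $m$. For $x\in J$ we have $J\subset B(x,t)$ and $\mu(B(x,t))\sim\mu(J)$. Lemma~\ref{whitney} gives $\E_{r,m}(f)\le C\omega_r(f,t)$. Finally, \eqref{chain2} for the partition of order $m$ gives $\E_{r,n}(f)\le C\E_{r,m}(f)$.
\end{proof}

\begin{lemma}\label{limit}
Suppose that $f^{(r-1)}$ is Lipschitz and $f^{(r)}$ is continuous outside a finite set. Then the upper and the lower limits of $n^r\E_{r,n}(f)$ as $n\to\infty$ are both $\sim\|\vp^rf^{(r)}\|$.
\end{lemma}

\begin{proof}
Taylor's formula gives $E_r(f)_J\le|J|^r\mu(J)^{1/p}\sup_J|f^{(r)}|$. If $f\in C^r(J)$, then $|D|\ge c|J|^r\min_J|f^{(r)}|$ for nodes in $J$ at mutual distances $\ge|J|/(2r+1)$. So Lemma~\ref{whitney} gives $E_r(f)_J\ge c|J|^r\mu(J)^{1/p}\min_J|f^{(r)}|$. Since $n|J_i|\sim\vp+1/n$ on $J_i$ and $\mu$ has no atoms, dominated convergence completes the proof.
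\end{proof}

We also record a consequence of \eqref{normeq}. If $f=0$ on a subinterval $U'$ of $U$ with $|U'|\ge c|U|$, then $\|Q\|_U\le C\|Q\|_{U'}\le C\|f-Q\|_U$ for all $Q\in\Pi_r$. Hence, in this case,
\begin{equation}\label{vanish}
\|f\|_U\le CE_r(f)_U .
\end{equation}

\section{Jackson type estimate}\label{sjack}

\begin{theorem}\label{jackson}
Let $\mu$ be a doubling measure, $0<p<\infty$, $r\in\N$ and $f\in L_p(\mu)$. For all $n\ge r$,
\[
E_n(f)\le C\E_{r,n}(f)\le C\omega_r(f,1/n),
\]
where the constants depend only on $r$, $p$ and $L$.
\end{theorem}

\begin{proof}
Take $Q_i$ from Lemma~\ref{chain} and $T_i$ from Lemma~\ref{unity} with $\lambda:=2+\lambda_0/p$. Then $P:=\sum_iT_iQ_i\in\Pi_n$, and on $I_k$
\[
|f-P|\le C\sum_i\br{i,k}^{-\lambda}|f-Q_i|\le C\max_i\br{i,k}^{-\lambda_0/p}|f-Q_i| .
\]
Raise this to the power $p$, integrate, sum over $k$, and apply \eqref{chain1} and Lemma~\ref{equiv}.
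\end{proof}

\section{Markov--Bernstein type estimates}

The next lemma is a local form of inequalities proved for doubling weights in \cite{mt2000,er}.

\begin{lemma}\label{bern}
Let $\nu\ge0$ be an integer and $\lambda>0$. For $P\in\Pi_n$ and $1\le k\le n$,
\[
\mu(I_k)|I_k|^{\nu p}\max_{I_k}|P^{(\nu)}|^p\le C\sum_l\br{k,l}^{-\lambda}\|P\|_{I_l}^p .
\]
\end{lemma}

\begin{proof}
Put $\Lambda:=(\lambda+\sigma)/p$, $M_k:=\max_{I_k}|P|$ and $M_k^*:=\max_l\br{k,l}^{-\Lambda}M_l$. Take $T_k$ from Lemma~\ref{unity} with $1$ and $\Lambda$ in place of $r$ and $\lambda$. The polynomials $T_k,PT_k\in\Pi_{2n}$ are bounded on $[-1,1]$ by $1$ and $CM_k^*$, respectively. Apply to them the classical inequality $|\rho_n^\nu R^{(\nu)}|\le C\max_{[-1,1]}|R|$, $R\in\Pi_{2n}$. Since $T_k\ge c$ on $I_k$, differentiating $P=(PT_k)/T_k$ gives
\begin{equation}\label{bern1}
|I_k|^\nu\max_{I_k}|P^{(\nu)}|\le CM_k^* .
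\end{equation}
Split $I_l$ into $m$ equal parts and consider a part on which $M_l$ is attained. By \eqref{doub} and by \eqref{bern1} with $\nu=1$,
\[
M_l\le C(m)\mu(I_l)^{-1/p}\|P\|_{I_l}+Cm^{-1}M_l^* .
\]
Multiply by $\br{k,l}^{-\Lambda}$ and maximize over $l$. Since $\br{k,l}^{-\Lambda}M_l^*\le M_k^*$, the last term is absorbed if $m$ is large enough. Thus
\[
M_k^*\le C\max_l\br{k,l}^{-\Lambda}\mu(I_l)^{-1/p}\|P\|_{I_l},
\]
and the lemma follows from \eqref{bern1} and $\mu(I_k)\le C\br{k,l}^\sigma\mu(I_l)$.
\end{proof}

\begin{theorem}\label{poly}
For $P\in\Pi_n$ and $\nu\ge r$,
\[
\|\rho_n^\nu P^{(\nu)}\|\le C\E_{r,n}(P)\sim n^{-r}\|\vp^rP^{(r)}\|\le C\|P\| .
\]
\end{theorem}

\begin{proof}
We may assume that $n>r$. Put $S_\nu^p:=\sum_k\mu(I_k)|I_k|^{\nu p}\max_{I_k}|P^{(\nu)}|^p$. Let $Q_k$ be the local best approximants to $P$. Lemma~\ref{bern} applied to $P-Q_k$, together with \eqref{chain1}, gives $S_\nu\le C\E_{r,n}(P)$ for $\nu\ge r$. Taylor's formula gives $\E_{r,n}(P)\le CS_r$. It is clear that $\|\rho_n^\nu P^{(\nu)}\|\le CS_\nu$ and $n^{-r}\|\vp^rP^{(r)}\|\le CS_r$.

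Finally, $\int_J\vp^{rp}d\mu\sim\mu(J)\max_J\vp^{rp}$ for all intervals $J$, by the concavity of $\vp$. So the measure $\vp^{rp}d\mu$ is doubling, and its value on $I_k$ is $\sim(n|I_k|)^{rp}\mu(I_k)$. Lemma~\ref{bern} for this measure, the polynomial $P^{(r)}$ and $\nu=0$ gives $S_r\le Cn^{-r}\|\vp^rP^{(r)}\|$.
\end{proof}

\section{Realization functionals and the inverse theorem}\label{sinv}

Let $P_n^*\in\Pi_n$ denote a polynomial of best approximation to $f\in L_p(\mu)$.

\begin{theorem}\label{real}
For $n\ge r$,
\[
\omega_r(f,1/n)\sim\inf_{P\in\Pi_n}\big(\|f-P\|+n^{-r}\|\vp^rP^{(r)}\|\big),
\]
and $P_n^*$ attains the infimum up to a constant factor.
\end{theorem}

\begin{proof}
By Theorem~\ref{poly}, for all $n\ge1$ and $P\in\Pi_n$,
\begin{equation}\label{real1}
\E_{r,n}(f)\le C\|f-P\|+Cn^{-r}\|\vp^rP^{(r)}\| .
\end{equation}
Also, $n^{-r}\|\vp^rP_n^{*(r)}\|\le C\E_{r,n}(P_n^*)\le C\E_{r,n}(f)+CE_n(f)$. Now use Theorem~\ref{jackson} and Lemma~\ref{equiv}.
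\end{proof}

\begin{remark}\label{compare}\rm
Let $w\in\WZ$. By \cite[Corollaries 11.1 and 11.2]{k2}, for large $n$ the same infimum is equivalent to the modulus $\omega_\vp^r(f,A,\vartheta/n)_{p,w}$ of that paper. Here $\vartheta=1$ if $p\ge1$, and $\vartheta$ is a small constant if $p<1$. So that modulus is equivalent to $\omega_r(f,1/n)$, and all our estimates apply to it.
\end{remark}

\begin{theorem}\label{inverse}
For every doubling measure, $0<p<\infty$ and $r\in\N$, estimate \eqref{Iq} holds for all $f\in L_p(\mu)$ with $q=\min\{1,p\}$ and $C=C(r,p,L)$. Consequently, for $0<\alpha<r$,
\[
E_n(f)=O(n^{-\alpha})\iff\omega_r(f,t)=O(t^\alpha).
\]
\end{theorem}

\begin{proof}
Let $2^N\le n<2^{N+1}$. Since $E_k(f)$ is monotone in $k$, for any $q>0$ estimate \eqref{Iq} is equivalent to
\begin{equation}\label{dyad}
n^r\E_{r,n}(f)\le C\Big(\sum_{j=0}^N\big(2^{jr}E_{2^j}(f)\big)^q\Big)^{1/q}.
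\end{equation}
Put $R_j:=P_{2^j}^*-P_{2^{j-1}}^*$, so that $\|R_j\|\le CE_{2^{j-1}}(f)$. By \eqref{real1} with $P=P_{2^N}^*$, estimate \eqref{dyad} follows from
\begin{equation}\label{star}
\Big\|\sum_{j=1}^N\vp^rR_j^{(r)}\Big\|\le C\Big(\sum_{j=1}^N\big(2^{jr}\|R_j\|\big)^q\Big)^{1/q},\qquad R_j\in\Pi_{2^j}.
\end{equation}
For $q=\tau$, this is a consequence of Theorem~\ref{poly} and the subadditivity of $\|\cdot\|^\tau$. The last assertion follows from Theorem~\ref{jackson} and Lemma~\ref{equiv}.
\end{proof}

\section{Auxiliary lemmas for the sharp estimates}\label{saux}

Here and in Section~\ref{ssharpinv}, we identify $[-1,1]$ with $[0,\pi]$ by $x=\cos\theta$ and keep the notation $\mu$ for the measure. Put $h_j:=\pi2^{-j}$. The Chebyshev partition of order $2^j$ becomes the dyadic partition $\D_j$ into the intervals $I_{j,i}:=[(i-1)h_j,ih_j]$, which we say are of generation $j$. Let $u_{j,i}:=\mu(I_{j,i})$, and let $\chi_{j,i}$ be the indicator of $I_{j,i}$. A \emph{$j$-step function} is a linear combination of the $\chi_{j,i}$. Define
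\[
\delta_j^{(r)}:=\sum_{i=1}^{2^j-r}\frac1{u_{j,i}}\Big|\sum_{\nu=0}^r(-1)^\nu\binom r\nu u_{j,i+\nu}\Big|\,\chi_{j,i},\qquad\delta_j:=\delta_j^{(1)} .
\]
Thus $\delta_j$ is the relative difference between the masses of neighboring Chebyshev intervals. By doubling, $\delta_j^{(r)}\le C$.

Let $1<q\le p$, and let $p'$ and $q'$ be the conjugate exponents, so that $q'/p'\ge1$. For a sequence $b=(b_j)_{j\ge0}$ of nonnegative $j$-step functions, put
\begin{equation}\label{carl}
[b]_{p,q}:=\sup_{k\ge0}\ \sup_{J\in\D_k}\left(\sum_{j\ge k}\Big(\frac1{\mu(J)}\int_Jb_j^{p'}\,d\mu\Big)^{q'/p'}\right)^{1/q'} .
\end{equation}

\subsection{Sums of step functions}

Let $\EE_j$ be the conditional expectation with respect to $\D_j$ and the normalized measure $\mu$.

\begin{lemma}\label{embed}
If $1<q\le p$ and $G_j$ are $j$-step functions, then
\[
\Big\|\sum_jb_j|G_j|\Big\|\le C[b]_{p,q}\Big(\sum_j\|G_j\|^q\Big)^{1/q}.
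\]
\end{lemma}

\begin{proof}
Let $v\ge0$ with $\int v^{p'}d\mu=1$, and let $v_j:=\EE_jv$. Since $\int vb_j|G_j|\,d\mu=\int v_jb_j|G_j|\,d\mu$, by duality and H\"older's inequality it suffices to show that $y_j:=\int(v_jb_j)^{p'}d\mu$ satisfy $\|y\|_{\ell_{q'/p'}}\le C[b]_{p,q}^{p'}$.

Let $\mathcal J_t$ be the family of maximal dyadic intervals on which the $\mu$-average of $v$ exceeds $t$. The set $\{v_j>t\}$ is covered by the members of $\mathcal J_t$ of generation $\le j$. So
\[
y_j\le p'\int_0^\infty t^{p'-1}\sum_{k\le j}\ \sum_{J\in\mathcal J_t\cap\D_k}\int_Jb_j^{p'}d\mu\ dt .
\]
Minkowski's inequality and Doob's maximal inequality now give
\[
\|y\|_{\ell_{q'/p'}}\le[b]_{p,q}^{p'}\,p'\int_0^\infty t^{p'-1}\mu\{\sup_jv_j>t\}\,dt\le C[b]_{p,q}^{p'} .\qedhere
\]
\end{proof}

\begin{lemma}\label{haar}
Suppose that $1<q\le\min\{p,2\}$ and $[\delta]_{p,q}<\infty$. Let
\[
H_j:=\sum_{i=1}^{2^j-1}c_{j,i}(\chi_{j,i}-\chi_{j,i+1}),\qquad a_j:=\Big(\sum_i|c_{j,i}|^pu_{j,i}\Big)^{1/p},
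\]
where finitely many $c_{j,i}$ are nonzero. Then $\|\sum_jH_j\|\le C\|a\|_{\ell_q}$.
\end{lemma}

\begin{proof}
Let $H_j^0:=\sum_ic_{j,i}\big((u_{j,i+1}/u_{j,i})\chi_{j,i}-\chi_{j,i+1}\big)$. Then $|H_j-H_j^0|=\delta_j\sum_i|c_{j,i}|\chi_{j,i}$, so Lemma~\ref{embed} takes care of $\sum_j(H_j-H_j^0)$.

Each term of $H_j^0$ has zero integral with respect to $\mu$. Hence, if $J\in\D_k$ and $k\le j$, only the terms that straddle an endpoint of $J$ contribute to $\int_JH_j^0d\mu$. There are at most two of them, and for them $u_{j,i}\le C2^{-\eta(j-k)}\mu(J)$. Therefore
\[
\|\EE_kH_j^0\|^p=\sum_{J\in\D_k}\mu(J)^{1-p}\Big|\int_JH_j^0d\mu\Big|^p\le C2^{-\eta(j-k)(p-1)}a_j^p .
\]
Since $\EE_0H_j^0=0$, we can write $H_j^0=\sum_{m=0}^{j-1}d_{j,m}$, where
\[
d_{j,m}:=(\EE_{j-m}-\EE_{j-m-1})H_j^0,\qquad\|d_{j,m}\|\le C2^{-\eta m/p'}a_j .
\]
For fixed $m$, the $d_{j,m}$ are martingale differences. By Burkholder's square function inequality \cite{bur} and $q\le\min\{p,2\}$,
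\[
\Big\|\sum_jd_{j,m}\Big\|\le C\Big\|\Big(\sum_jd_{j,m}^2\Big)^{1/2}\Big\|\le C\Big(\sum_j\|d_{j,m}\|^q\Big)^{1/q}\le C2^{-\eta m/p'}\|a\|_{\ell_q}.
\]
Summation over $m$ completes the proof.
\end{proof}

\begin{lemma}\label{order}
If $1<q\le p$ and $[\delta^{(r)}]_{p,q}<\infty$, then $[\delta]_{p,q}<\infty$.
\end{lemma}

\begin{proof}
Let $K=2^\kappa\ge4$. In this proof only the constants $C_K$ depend on $K$. For $i\le2^j-r$, put $V:=I_{j,i}\cup\dots\cup I_{j,i+r}$. We claim that
\begin{equation}\label{block}
\int_{I_{j,i}}\delta_{j+\kappa}^{p'}\,d\mu\le\frac CK\int_V\delta_j^{p'}d\mu+C_K\int_V\big(\delta_{j+\kappa}^{(r)}\big)^{p'}d\mu .
\end{equation}
Normalize $\mu$ so that $u_{j,i}=1$. Let $v_1,\dots,v_{(r+1)K}$ be the masses of the consecutive intervals of $\D_{j+\kappa}$ in $V$; then $1/C_K\le v_m\le C$. Put $d:=\max_V\delta_j$ and $\zeta:=\max_V\delta_{j+\kappa}^{(r)}$. By doubling, it suffices to show that
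\[
\Sigma:=\sum_{m=1}^K\Big(\frac{|v_{m+1}-v_m|}{v_m}\Big)^{p'}v_m\le\frac CKd^{p'}+C_K\zeta^{p'} .
\]
The $r$th differences of $(v_m)$ are at most $C\zeta$ in absolute value. So $v_m$ differs by at most $C_K\zeta$ from a polynomial in $m$ of degree $<r$. Write this polynomial as $\int_{(m-1)/K}^{m/K}Z(y)\,dy$ with $Z\in\Pi_r$. Summing over blocks of $K$ indices, we get
\[
\Big|\int_\nu^{\nu+1}(Z-1)\,dy\Big|\le Cd+C_K\zeta,\qquad0\le\nu<r .
\]
These $r$ integrals determine $Z-1\in\Pi_r$. Hence $|Z-1|+|Z'|\le Cd+C_K\zeta$ on $[0,2]$, and for $1\le m\le K$
\begin{equation}\label{vm}
|v_m-K^{-1}|\le C_0dK^{-1}+C_K\zeta,\qquad|v_{m+1}-v_m|\le C_0dK^{-2}+C_K\zeta ,
\end{equation}
with $C_0$ independent of $K$.

If the term $C_K\zeta$ in \eqref{vm} is at least $K^{-2}$, the required bound is trivial, since $\Sigma\le C$. Suppose that it is smaller. If $C_0d\le1/4$, then $v_m\ge1/(2K)$, and the bound follows from the second inequality in \eqref{vm}. If $C_0d>1/4$, then, since $\delta_{j+\kappa}\le C$ and $d\le C$,
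\[
\Sigma\le C\sum_{m=1}^K|v_{m+1}-v_m|\le C/K\le Cd^{p'}/K .
\]
This proves \eqref{block}.

Now fix $J\in\D_k$. For $j\ge k$, let $y_j$ and $z_j$ be the $\mu$-averages over $J$ of $\delta_j^{p'}$ and $(\delta_j^{(r)})^{p'}$. Sum \eqref{block} over all $i$ with $V\subset J$. At most $r$ intervals $I_{j,i}\subset J$ are left out, and so
\[
y_{j+\kappa}\le CK^{-1}y_j+C_Kz_{j+\kappa}+C2^{-\eta(j-k)} .
\]
Choose $K$ so that $CK^{-1}\le1/2$. Since $y_j\le C$, we obtain $\|y\|_{\ell_{q'/p'}}\le C(1+\|z\|_{\ell_{q'/p'}})$.
\end{proof}

\subsection{Test functions}

Let $B\in C^{r-1}(\mathbb R)$ be the B-spline supported on $[0,r+1]$ with $B^{(r)}=(-1)^\nu\binom r\nu$ on $(\nu,\nu+1)$. Call $W\in\D_k$ \emph{interior} if it contains neither $0$ nor $\pi$. Given such a $W$, put, for $j\ge k$,
\[
g_j(\theta):=h_j^r\sum_ic_{j,i}B(\theta/h_j-i+1),\qquad a_j:=\Big(\sum_i|c_{j,i}|^pu_{j,i}\Big)^{1/p}.
\]
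Here $i$ runs over the indices with $I_{j,i}\cup\dots\cup I_{j,i+r}\subset W$, and finitely many $c_{j,i}$ are nonzero. Let $f_j(\cos\theta):=g_j(\theta)$, $g:=\sum_jg_j$ and $f:=\sum_jf_j$. We call $f$ a \emph{test function}; Lemma~\ref{limit} applies to it. Derivatives of $g$ are taken in $\theta$, and those of $f$ in $x$.

\begin{lemma}\label{test}
With $\e:=\min\{1,\eta/p\}$ and constants independent of $W$, for all $l\ge0$,
\begin{gather}
2^{lr}\big(\E_{r+1,2^l}(f_j)+E_{2^l}(f_j)\big)\le C2^{-\e|l-j|}a_j,\label{test1}\\
\|\vp^rf^{(r)}-(-1)^rg^{(r)}\|\le C\max_ja_j .\label{test2}
\end{gather}
\end{lemma}

\begin{proof}
On $W$ we have $\vp\ge c2^{-k}$, and by the chain rule
\[
\big|\vp^\nu f_j^{(\nu)}-(-1)^\nu g_j^{(\nu)}\big|\le C\sum_{m=1}^{\nu-1}\vp^{m-\nu}|g_j^{(m)}| .
\]
Also, $\|g_j^{(m)}\|\le C2^{j(m-r)}a_j$. So level $j$ contributes at most $C2^{k-j}a_j$ to the left side of \eqref{test2}, which proves \eqref{test2}.

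If $l\le j+2$ or $2^l\le r$, then \eqref{test1} follows from $\|f_j\|\le C2^{-jr}a_j$. Otherwise, by Theorem~\ref{jackson}, it suffices to estimate $\E_{r+1,2^l}(f_j)$. By bounded overlap, we may assume that $g_j$ consists of one term, with coefficient $c_{j,i}=1$. Then $|\vp^\nu f_j^{(\nu)}|\le C2^{j(\nu-r)}$ for $\nu=r,r+1$, away from the knots.

Let $J$ be one of the intervals in the definition of $\E_{r+1,2^l}$ that meet the support of $f_j$. Its length in $x$ is at most $C2^{-l}\min_J\vp$. If $J$ contains no knot, Taylor's formula gives $E_{r+1}(f_j)_J\le C2^{-lr}2^{j-l}\mu(J)^{1/p}$. For the boundedly many $J$ that contain a knot, it gives $E_{r+1}(f_j)_J\le C2^{-lr}\mu(J)^{1/p}$, and for these $\mu(J)\le C2^{-\eta(l-j)}u_{j,i}$. Summing over $J$, we obtain \eqref{test1}.
\end{proof}

\begin{lemma}\label{lacun}
Let $N,\kappa\in\N$. There is a set $\Lambda$ of $N$ integers at mutual distances $\ge\kappa$ with the following property. For each of the relations
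\[
\|g^{(r)}\|\sim N^{1/p},\qquad\|g^{(r)}\|\ge cN^{1/2},\qquad\|g^{(r)}\|\le CN^{1/2},
\]
there is a test function that satisfies it and has $a_j=0$ for $j\notin\Lambda$, while $a_j\sim1$ and $2^{jr}\E_{r+1,2^j}(f_j)\ge c$ for $j\in\Lambda$. The constants do not depend on $N$ or $\kappa$.
\end{lemma}

\begin{proof}
Let $W:=[\pi/4,\pi/2]$ and $\Lambda:=\{j_0+\kappa,\dots,j_0+N\kappa\}$, where $j_0=j_0(r)$ is large. For the first relation, take one term on each level, with $c_{j,i}=u_{j,i}^{-1/p}$ and with nonoverlapping supports.

For the other two, take $c_{j,i}=\pm1$ for all permitted $i$ divisible by $r+2$, with a sign that depends only on $j$. The function $S:=\sum_j|g_j^{(r)}|^2$ satisfies $S\le CN$ and $\int S\,d\mu\ge cN$. Hence $\int S^{p/2}d\mu\sim N^{p/2}$. By Khintchine's inequality, the mean of $\|g^{(r)}\|^p$ over all choices of signs is $\sim N^{p/2}$, so suitable signs exist.

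In both constructions, the support of each term of $g_j$ adjoins an interval of $\D_j$ on which $g_j=0$. Thus \eqref{vanish} and \eqref{chain2}, with $r+1$ in place of $r$, give $\E_{r+1,2^j}(f_j)\ge c\|f_j\|\ge c2^{-jr}$.
\end{proof}

\section{Sharp inverse theorem}\label{ssharpinv}

\begin{theorem}\label{sharpinv}
Let $\mu$ be a doubling measure, $r\in\N$ and $0<p,q<\infty$. Estimate \eqref{Iq} holds with $C$ independent of $f\in L_p(\mu)$ and $n$ if and only if one of the following is true:
\begin{enumerate}[\rm(i)]
\item $q\le\min\{1,p\}$;
\item $1<q\le\min\{p,2\}$ and $[\delta]_{p,q}<\infty$, where $[\,\cdot\,]_{p,q}$ is defined in \eqref{carl}.
\end{enumerate}
In particular, the admissible exponents do not depend on $r$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Case (i) follows from Theorem~\ref{inverse}, since the right side of \eqref{dyad} decreases in $q$. In case (ii) we prove \eqref{star}.

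Let $\beta_j:=\sum_i\chi_{j,i}/\min\{i,2^j+1-i\}$. If $J\in\D_k$ and $j\ge k$, then $\beta_j\le2^{-(j-k)/2}$ on $J$ outside at most two intervals of length $\le C2^{-(j-k)/2}h_k$. By \eqref{doub}, it follows that $[\beta]_{p,q}<\infty$.

Fix $j$ and let $n:=2^j$. Let $M_j$ be the $j$-step function equal to
\[
n^r\sum_{\nu=0}^{r+1}|I_i|^\nu\max_{I_i}|R_j^{(\nu)}|
\]
on $I_{j,i}$, where $I_i\subset[-1,1]$ is the corresponding Chebyshev interval. Lemma~\ref{bern} gives $\|M_j\|\le C2^{jr}\|R_j\|$. Put
\[
F_j(\theta):=\sin^r\theta\,R_j^{(r)}(\cos\theta),\qquad G_j(\theta):=\sin^{r-1}\theta\,R_j^{(r-1)}(\cos\theta).
\]
Then $F_j+G_j'=(r-1)\sin^{r-2}\theta\cos\theta\,R_j^{(r-1)}(\cos\theta)$. On $I_{j,i}$ we have $\sin\theta\le Cn|I_i|$ and $n^2|I_i|\sim1/\beta_j$. Therefore
\begin{equation}\label{FG}
|G_j|\le Ch_jM_j,\qquad|F_j'|\le CM_j/h_j,\qquad|F_j+G_j'|\le C\beta_jM_j .
\end{equation}
Let $A_l$ denote averaging over the intervals of $\D_l$ with respect to $d\theta$. Then
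\[
F_j=A_j(F_j+G_j')-A_jG_j'+\sum_{m\ge1}(A_{j+m}-A_{j+m-1})F_j ,
\]
and summation by parts gives
\[
-A_jG_j'=\frac{G_j(0)}{h_j}\chi_{j,1}-\frac{G_j(\pi)}{h_j}\chi_{j,n}-\sum_{i=1}^{n-1}\frac{G_j(ih_j)}{h_j}(\chi_{j,i}-\chi_{j,i+1}).
\]
By \eqref{FG}, the term $A_j(F_j+G_j')$ and the two boundary terms are bounded by $C\beta_jM_j$. The last sum has the form of $H_j$ in Lemma~\ref{haar}, with $a_j\le C\|M_j\|$. The function $(A_{j+m}-A_{j+m-1})F_j$ has the form of $H_{j+m}$, with only odd $i$ present and $a_{j+m}\le C2^{-m}\|M_j\|$. Now sum over $j$. Apply Lemma~\ref{embed} with $b=\beta$, and apply Lemma~\ref{haar} once for each $m\ge0$. We get
\[
\Big\|\sum_jF_j\Big\|\le C\sum_{m\ge0}2^{-m}\Big(\sum_j\|M_j\|^q\Big)^{1/q},
\]
which yields \eqref{star}.

\emph{Necessity.} Assume \eqref{Iq}, and let $f$ be a test function. By \eqref{test1},
\[
\big(2^{lr}E_{2^l}(f)\big)^\tau\le C\sum_j2^{-\e\tau|l-j|}a_j^\tau .
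\]
Convolution with a two-sided geometrically decaying sequence is bounded in every $\ell_t$, $t>0$. So the right side of \eqref{dyad} is at most $C\|a\|_{\ell_q}$. Let $n\to\infty$. Lemma~\ref{limit} and \eqref{test2} give
\begin{equation}\label{nec}
\|g^{(r)}\|\le C\|a\|_{\ell_q},
\end{equation}
with $C$ independent of $W$. Lemma~\ref{lacun} now shows that $q\le\min\{p,2\}$.

If (i) fails, then $1<q\le\min\{p,2\}$, and it remains to prove that $[\delta]_{p,q}<\infty$. By \eqref{nec} and H\"older's inequality,
\[
\Big|\sum_{j,i}c_{j,i}\sum_{\nu=0}^r(-1)^\nu\binom r\nu u_{j,i+\nu}\Big|=\Big|\int_Wg^{(r)}d\mu\Big|\le C\mu(W)^{1/p'}\|a\|_{\ell_q}.
\]
For $J\in\D_k$, let $y_j(J):=\int_J(\delta_j^{(r)})^{p'}d\mu$ if $j\ge k$, and $y_j(J):=0$ if $j<k$. Take the supremum over the coefficients in the last inequality. On each level at most $r$ intervals $I_{j,i}\subset W$ carry no coefficient, and they contribute at most $C2^{-\eta(j-k)}\mu(W)$ to $y_j(W)$. Hence
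\[
\|y(W)\|_{\ell_{q'/p'}}\le C\mu(W)\qquad\text{for all interior }W.
\]
If $J\in\D_k$ is not interior, consider its maximal interior dyadic subintervals $W$. Those of generation $\le j$ cover $J$ except for at most two intervals of $\D_j$. Thus $y_j(J)\le\sum_Wy_j(W)+C2^{-\eta(j-k)}\mu(J)$, and the triangle inequality gives the same bound for $J$. So $[\delta^{(r)}]_{p,q}<\infty$, and Lemma~\ref{order} completes the proof.
\end{proof}

Recall that $\mu\in A_\infty$ if, for every $\e>0$, there is $\xi>0$ such that $\mu(S)\le\e\mu(J)$ whenever $J$ is an interval, $S\subset J$ and $|S|\le\xi|J|$. Such a measure has a density, which satisfies a reverse H\"older inequality \cite[Chapter V]{st}. By \eqref{len}, the class is the same in the variables $x$ and $\theta$.

\begin{corollary}\label{ainf}
Let $\mu$ be a doubling measure and $r\in\N$.
\begin{enumerate}[\rm(a)]
\item If $\mu\in A_\infty$ and $0<p<\infty$, then \eqref{Iq} holds exactly for $q\le\min\{p,2\}$.
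\item If $p=q=2$, then \eqref{Iq} holds if and only if $\mu\in A_\infty$.
\item $\WZ\subset A_\infty$. Hence, for $1<p<\infty$ and large $n$, the modulus $\omega_\vp^r(f,A,1/n)_{p,w}$ of \cite{k2} satisfies \eqref{Iq} with $q=\min\{p,2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $[\delta]_{2,2}<\infty$ and $p>1$, then $[\delta]_{p,\min\{p,2\}}<\infty$. For $p\le2$ this follows from $\delta_j^{p'}\le C\delta_j^2$, and for $p>2$ from H\"older's inequality. So, for (a) and (b), it suffices to show that $[\delta]_{2,2}<\infty$ if and only if $\mu\in A_\infty$. This is essentially known \cite{fkp,bu}; we give a proof in our setting.

Write the masses of the halves of a dyadic interval $I$ as $\mu(I)(1\pm\alpha_I)/2$, where $0\le\alpha_I\le1-c$. We first check that $[\delta]_{2,2}<\infty$ is equivalent to
\begin{equation}\label{buck}
\sum_{I\subset J}\alpha_I^2\mu(I)\le C\mu(J)\qquad\text{for all dyadic }J .
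\end{equation}
In one direction, note that $\alpha_I\le\delta_{j+1}$ on the left half of $I\in\D_j$. Conversely, suppose that $I_{j,i},I_{j,i+1}\subset J$. On $I_{j,i}$ we have $\delta_j\le C|\log(u_{j,i+1}/u_{j,i})|\le C\sum\alpha_I$. The sum is over the dyadic $I\subset J$ of generation $m(I)<j$ that have $ih_j$ as an endpoint or midpoint; there are at most two in each generation. For these $I$ we have $u_{j,i}\le C2^{-\eta(j-m(I))}\mu(I)$. The Cauchy--Schwarz inequality gives
\[
\int_{I_{j,i}}\delta_j^2\,d\mu\le C\sum2^{-\eta(j-m(I))/2}\alpha_I^2\mu(I).
\]
For fixed $j$, each $I$ occurs for at most three values of $i$. The last intervals of $\D_j$ in $J$ contribute at most $C\mu(J)$ in total. Summing over $i$ and $j$, we see that \eqref{buck} implies $[\delta]_{2,2}<\infty$.

Next, let $v_N:=\sum_iu_{N,i}\chi_{N,i}/h_N$. For $J\in\D_k$ and $N>k$,
\[
\int_Jv_N\log\frac{v_N}{v_k}\,d\theta=\sum_{I\subset J,\ m(I)<N}\Phi(\alpha_I)\mu(I),
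\]
where $\Phi(t):=\frac12\big((1+t)\log(1+t)+(1-t)\log(1-t)\big)\sim t^2$. If $\mu\in A_\infty$, the reverse H\"older inequality bounds the left side by $C\mu(J)$, and \eqref{buck} follows. If \eqref{buck} holds, then $(v_N)$ is uniformly integrable. So $d\mu=v\,d\theta$, and $\int_Jv\log(v/v_k)\,d\theta\le C\mu(J)$. Hence, for $S\subset J$ and $\lambda\ge2$,
\[
\mu(S)/\mu(J)\le\lambda\,\ell(S)/\ell(J)+C/\log\lambda .
\]
This is the $A_\infty$ condition on dyadic intervals, and by doubling it extends to all intervals.

To prove (c), we use \cite[Lemma 2.2(v)]{k2}. It states that if $w\in\WZ$ and $A>0$, then $w(x)\sim w_n(x)$ whenever $|x-z|\ge A\rho_n(z)$ for all $z\in\mathcal Z$. Let $J\subset[-1,1]$ be an interval, and let $x\in J$ be at distance $\ge\e|J|$ from $\mathcal Z$. Choose $n$ with $\rho_n(x)\sim|J|$. Then
\[
\rho_n(z)^2\le C\rho_n(x)\big(|x-z|+\rho_n(x)\big)\le C(\e)|x-z|^2,\qquad z\in\mathcal Z,
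\]
and so $w(x)\le C(\e)\mu(J)/|J|$. The remaining points of $J$ have measure $\le C\e^\eta\mu(J)$ by \eqref{doub}. Thus $\mu(S)/\mu(J)\le C\e^\eta+C(\e)|S|/|J|$ for $S\subset J$, and $w\in A_\infty$. Now use (a) and Remark~\ref{compare}.
\end{proof}

\begin{example}\rm
Intermediate exponents occur as well. Let $0\le\e_l\le1/2$. Following \cite{ka}, let each interval of $\D_{2l}$ pass its mass to its four quarters in the proportion $1-\e_l:1+\e_l:1+\e_l:1-\e_l$. Consider two neighbors in $\D_j$ whose common endpoint first appears in generation $2l+1$ or $2l+2$. The ratio of their masses is $1$ or $((1+\e_l)/(1-\e_l))^{\pm1}$. So the resulting measure is doubling, $\int\delta_{2l+2}^{p'}d\mu\ge c\e_l^{p'}$, and for $J\in\D_k$ and $j\ge k$
\[
\frac1{\mu(J)}\int_J\delta_j^{p'}d\mu\le C2^{-\eta(j-k)}+C\sum_{2l<j}2^{-\eta(j-2l)}\e_l^{p'} .
\]
Hence, for $1<q\le\min\{p,2\}$, estimate \eqref{Iq} holds if and only if $\sum_l\e_l^{q'}<\infty$.
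\end{example}

\section{Sharp Jackson type estimate}\label{ssharpdir}

We return to the variable $x$. For $p>1$, we write $\mu\in A_p^{\rm loc}$ if $d\mu=w\,dx$ and
\[
\Big(\frac1{|U|}\int_Uw\,dx\Big)\Big(\frac1{|U|}\int_Uw^{1-p'}dx\Big)^{p-1}\le C
\]
for all intervals $U$ with $3U\subset[-1,1]$. For an absolutely continuous $\mu$, this is equivalent, by H\"older's inequality and its converse, to
\begin{equation}\label{Ap}
\frac1{|U|}\int_U|g|\,dx\le C\mu(U)^{-1/p}\|g\|_U\qquad\text{for all }g .
\end{equation}
Splitting $U$ into equal parts, we see that \eqref{Ap} extends to all $U$ with $|U|\le K\operatorname{dist}(U,\{\pm1\})$, with a constant depending on $K$.

\begin{theorem}\label{sharpdir}
Let $\mu$ be a doubling measure, $r\in\N$ and $0<p,s<\infty$. Estimate \eqref{Ds} holds with $C$ independent of $f\in L_p(\mu)$ and $n$ if and only if $p>1$, $s\ge\max\{p,2\}$ and $\mu\in A_p^{\rm loc}$.
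\end{theorem}

For example, for a generalized Jacobi weight $\prod_j|x-z_j|^{\gamma_j}$, the last condition means that $\gamma_j<p-1$ for all $z_j\ne\pm1$.

\begin{lemma}\label{lp}
Let $p>1$, $s\ge\max\{p,2\}$, $d\mu=w\,dx$, and suppose that \eqref{Ap} holds for all subintervals of an interval $W$. For $m\ge0$, let $\mathcal U_m$ be a family of subintervals of $W$ of length $\le C2^{-m}|W|$, with uniformly bounded overlap. Then, for $f\in C^r(W)$,
\[
\sum_{m\ge0}\Big(2^{mrp}\sum_{U\in\mathcal U_m}E_{r+1}(f)_U^p\Big)^{s/p}\le C\big(|W|^r\|f^{(r)}\|_W\big)^s .
\]
\end{lemma}

\begin{proof}
Rescale so that $W=[0,1]$. Let $f^{(r)}=\sum_{l\ge0}d_l$ be the Haar expansion, grouped by levels. Thus $d_0$ is constant, and for $l\ge1$ the function $d_l$ has mean zero and constant absolute value on each dyadic interval of length $2^{1-l}$. We use the weighted dyadic square function inequality: $\|(\sum d_l^2)^{1/2}\|_W\le C\|f^{(r)}\|_W$ for $A_p$ weights (see, e.g., \cite{bu}). Since $s\ge\max\{p,2\}$, it implies $\sum_l\|d_l\|_W^s\le C\|f^{(r)}\|_W^s$.

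Let $f_l$ be the $r$-fold primitive of $d_l$ taken from $0$. Then $f-\sum_{l\ge1}f_l\in\Pi_{r+1}$. So it suffices to show that, for some $\e>0$ and all $l\ge1$,
\begin{equation}\label{lp1}
\Big(\sum_{U\in\mathcal U_m}E_{r+1}(f_l)_U^p\Big)^{1/p}\le C2^{-mr}2^{-\e|m-l|}\|d_l\|_W .
\end{equation}
Taylor's formula and \eqref{Ap} give $E_{r+1}(f_l)_U\le C|U|^\nu\|f_l^{(\nu)}\|_U$ for $0\le\nu\le r$. If $l>m$, use $\nu=r-1$ and the pointwise bound $|f_l^{(r-1)}|\le2^{-l}|d_l|$.

If $l\le m$, use $\nu=r$. Here $E_{r+1}(f_l)_U=0$ unless $U$ contains a multiple of $2^{-l}$. By \eqref{doub}, the union of such $U$ carries at most the fraction $C2^{-\eta(m-l)}$ of the measure of each dyadic interval of length $2^{-l}$. This proves \eqref{lp1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharpdir}]
Both directions go through the inequality
\begin{equation}\label{fav}
\Big(\sum_{l\ge0}\big(2^{lr}\E_{r+1,2^l}(f)\big)^s\Big)^{1/s}\le C\|\vp^rf^{(r)}\| .
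\end{equation}

\emph{Sufficiency.} We first prove \eqref{fav} for $f\in C^r[-1,1]$. Let $V_m:=[1-2^{-m},1]$ and $Y_m:=V_m\setminus V_{m+1}$ for $m\ge0$. If $Q\in\Pi_r$ is the Taylor polynomial of $f$ at $1-2^{-m}$, then on $V_m$
\[
|f-Q|\le\sum_{\nu\ge m}\mathbf 1_{V_\nu}2^{-\nu(r-1)}\int_{Y_\nu}|f^{(r)}|\,dx .
\]
Since $\mu(V_\nu)\sim\mu(Y_\nu)$ and $\vp\sim2^{-\nu/2}$ on $Y_\nu$, it follows from \eqref{Ap} that
\[
\|f-Q\|_{V_m}\le C\sum_{\nu\ge m}2^{-\nu r/2}\|\vp^rf^{(r)}\|_{Y_\nu}.
\]
The same holds at $-1$, with the same $Q$ when $m=0$. Hence
\begin{equation}\label{hardy}
E_r(f)^p+\sum_{m\ge0}\big(2^{mr/2}E_r(f)_{\pm V_m}\big)^p\le C\|\vp^rf^{(r)}\|^p .
\end{equation}
For $l\ge3$, the intervals $J_i$ of order $2^l$ that contain $\pm1$ lie in $\pm V_{2l-6}$. Since $s\ge p$, estimate \eqref{hardy} bounds their contribution to \eqref{fav}, as well as the terms with $l\le2$.

Any other interval $J=J_i$ of order $2^l$ satisfies $2^{-l}\le\min_J\vp$ and $\max_J\vp\le4\min_J\vp$. So it lies in a component $W$ of $\{2^{-k}\le\vp\le2^{3-k}\}$ for some $1\le k\le l$. We have $|W|\sim\operatorname{dist}(W,\{\pm1\})\sim4^{-k}$ and $|J|\le C2^{k-l}|W|$. Lemma~\ref{lp} with $m=l-k$ gives
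\[
\sum_{l\ge k}\Big(2^{lrp}\sum_{J\subset W}E_{r+1}(f)_J^p\Big)^{s/p}\le C\|\vp^rf^{(r)}\|_W^s .
\]
The intervals $W$ have bounded overlap, so the triangle inequality in $\ell_{s/p}$ completes the proof of \eqref{fav}.

Now let $f\in L_p(\mu)$ and $P:=P_n^*$. By \eqref{fav}, \eqref{hardy} and Theorem~\ref{jackson} with $r+1$ in place of $r$,
\[
\sum_{k\ge r}k^{rs-1}E_k(P)^s\le C\|\vp^rP^{(r)}\|^s .
\]
Since $E_k(f)\le E_k(P)+\|f-P\|$, estimate \eqref{Ds} follows from Theorem~\ref{real}.

\emph{Necessity.} Assume \eqref{Ds}, and let $f$ be as in Lemma~\ref{limit}. Subtracting $P_r^*$, we may assume that $E_k(f)=E_r(f)$ for $k\le r$. Letting $n\to\infty$ in \eqref{Ds}, we see that $b_m:=2^{mr}E_{2^m}(f)$ satisfy $\|b\|_{\ell_s}\le C\|\vp^rf^{(r)}\|$. By \eqref{dyad} with $r+1$ in place of $r$ and $q=\tau$,
\[
\big(2^{lr}\E_{r+1,2^l}(f)\big)^\tau\le C\sum_{m\le l}2^{-(l-m)\tau}b_m^\tau .
\]
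So \eqref{fav} holds for $f$.

Let $3U\subset[-1,1]$, and let $g\ge0$ be continuous and supported in $U$. Let $f$ be the $r$-fold primitive of $g$ taken from $-1$. Then $f=0$ to the left of $U$, and $f\ge c|U|^{r-1}\int g\,dx$ on the last sixth of $3U$. Let $\vp_U$ be the value of $\vp$ at the center of $U$, and put $l:=\lfloor\log_2(\vp_U/|U|)\rfloor\ge0$. By \eqref{len}, $3U$ meets boundedly many intervals of the partition of order $2^l$. So \eqref{vanish} and \eqref{chain2} give
\begin{equation}\label{low}
2^{lr}\E_{r+1,2^l}(f)\ge c\,\vp_U^r\,\mu(U)^{1/p}\frac1{|U|}\int g\,dx .
\end{equation}
Since $\vp\sim\vp_U$ on $U$, \eqref{fav} and \eqref{low} imply \eqref{Ap} for these $g$. By approximation, \eqref{Ap} holds for all bounded Borel functions $g$. In particular,
\[
|S|/|U|\le C\big(\mu(S)/\mu(U)\big)^{1/p},\qquad S\subset U .
\]
This is impossible for $p<1$: take for $S$ the lightest of many equal parts of $U$. It also forces $\mu$ to be absolutely continuous. Indeed, if $|S_0|=0<\mu(S_0)$, take $S=U\setminus S_0$ and shrink $U$ to a $\mu$-density point of $S_0$. Thus $\mu\in A_p^{\rm loc}$ if $p>1$.

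Suppose that $p=1$. Let $x_0\in(-1,1)$ be a Lebesgue point of $w$ with $w(x_0)>0$, and let $U_m:=[x_0-2^{-m},x_0+2^{-m}]$. Take $g$ supported in $U_N$ with $\int g\,dx=1$ and $0\le g\le2^N$. The right side of \eqref{fav} is bounded as $N\to\infty$. But \eqref{low} for $U=U_m$, $m_0\le m\le N$, shows that $N-m_0$ terms on the left are $\ge c$. This is a contradiction.

Finally, let $p>1$, and take the test functions of Lemma~\ref{lacun}. If $\kappa$ is large enough, then \eqref{test1} gives $2^{jr}\E_{r+1,2^j}(f)\ge c$ for all $j\in\Lambda$. By \eqref{fav} and \eqref{test2}, $N^{1/s}\le C(1+\|g^{(r)}\|)$ for these functions. Hence $s\ge p$ and $s\ge2$.
\end{proof}

\section{Equally spaced differences are not sufficient}\label{scounter}

Let $\Delta_h^rf(x):=\sum_{i=0}^r(-1)^{r-i}\binom rif(x+ih)$. Fix $A>0$ and an integer $M\ge0$, and consider functionals of the form
\begin{equation}\label{class}
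\Omega(f,t):=\sup_{\nu\in\mathcal N_t}\Big(\int|\Delta_h^rf(x)|^p\,d\nu(x,h)\Big)^{1/p}+\sum_{j=1}^ME_r(f)_{Z_j(t)},\qquad0<t\le1 .
\end{equation}
Here $Z_j(t)$ are arbitrary intervals of length $\le At$, and $\mathcal N_t$ is an arbitrary nonempty family of Borel measures on $\{(x,h):0<h\le At,\ -1\le x\le1-rh\}$. All of these may depend on the weight. This form includes the Ditzian--Totik moduli with any weight in front of the difference, as well as the complete and averaged moduli of \cite{k2}.

\begin{theorem}\label{counter}
There is a doubling weight with the following properties for every $0<p<\infty$.
\begin{enumerate}[\rm(a)]
\item Estimate \eqref{Iq} fails for all $r\in\N$ and $q>\min\{1,p\}$.
\item If $r\ge2$, then no functional \eqref{class} satisfies
\[
E_n(f)\le C\,\Omega(f,1/n)\qquad\text{and}\qquad\Omega(f,1/n)\le C\|f\|
\]
for all bounded Borel functions $f$ and all large $n$.
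\end{enumerate}
\end{theorem}

The second inequality in (b) would follow from any inverse estimate of the form \eqref{Iq} for $\Omega$.

\begin{proof}
\emph{A measure without arithmetic progressions.} Fix a small absolute constant $a>0$. Let $\gamma$ be the probability measure on $[0,1]$ under which the ternary digits are independent and equal $0,1,2$ with probabilities $a,1-2a,a$. Let $\gamma_m$ be obtained by spreading the $\gamma$-mass of each triadic interval of length $3^{-m}$ uniformly over it. Then $\gamma_m\to\gamma$ weakly. The $\gamma_m$-masses of adjacent triadic intervals of equal length differ by a factor of at most $1/a$. So the measures $\gamma_m$ are uniformly doubling.

Let $X_N$ be the set of points such that, for each $m\ge N$, at most $3am$ of the first $m$ digits differ from $1$. The sets $X_N$ increase, and $X:=\bigcup_NX_N$ has full $\gamma$-measure by the law of large numbers. If $a$ is small, then for $m\ge N$ the set $X_N$ is covered by $\sum_{i\le3am}\binom mi2^i\le3^{m/4}$ intervals of length $3^{-m}$. Hence $X^3$ has Hausdorff dimension at most $3/4$. The function
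\[
(x,y,z)\mapsto\frac{2y-x-z}{x^2+z^2-2y^2}
\]
is locally Lipschitz where it is defined. So there is $\lambda\in(0,1)$ that is not among its values on $X^3$.

Put $\psi(x):=(x+\lambda x^2)/(1+\lambda)$, an increasing map of $[0,1]$ onto itself with $1/2\le\psi'\le3/2$. Suppose that $x,y,z\in X$ and $\psi(x)+\psi(z)=2\psi(y)$. By the choice of $\lambda$, we must have $x^2+z^2=2y^2$. Then $x+z=2y$, and so $x=y=z$. Thus the image measure $\psi_*\gamma$ is carried by the Borel set $\psi(X)$, which contains no nonconstant three-term arithmetic progression.

\emph{The weight.} On $K_m:=[2^{-m},2^{1-m}]$, $m\ge1$, let $\mu$ be $2^{-m}$ times the image of $\gamma_m$ under $x\mapsto2^{-m}(1+\psi(x))$. Extend $\mu$ to an even measure with $\mu(\{0\})=0$. It is absolutely continuous.

To see that $\mu$ is doubling, compare two adjacent intervals $I,I'$ of equal length. If both lie in one block $K_m$, use the uniform doubling of $\gamma_m$. Suppose that they lie in two consecutive blocks. The first and the last triadic intervals of length $3^{-l}$ have the same $\gamma_m$-mass $a^{\min\{l,m\}}3^{-\max\{l-m,0\}}$, and this changes by a bounded factor when $l$ or $m$ changes by $1$. So again $\mu(I)\sim\mu(I')$. In the remaining cases, up to symmetry, $\operatorname{dist}(I\cup I',0)\le C|I|$, and both masses are $\sim|I|$.

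\emph{Proof of} (a). By Theorem~\ref{sharpinv}, it suffices to show that $[\delta]_{p,q}=\infty$ for $1<q\le p$. Let $m\ge2$, $0\le l<m$ and $j:=m+\lceil l\log_23\rceil+12$. Let $U\subset K_m$ be the image of a triadic interval of length $3^{-l}$. The intervals of $\D_j$ that meet $U$ have lengths in $x$ between $c_0|U|$ and $|U|/100$, with an absolute constant $c_0$.

If $\delta_j\le1/2$ on all of those contained in $U$, then the images of the three thirds of the triadic interval have comparable masses, with an absolute constant. For small $a$ this is false. So, by doubling, $\int_U\delta_j^{p'}d\mu\ge c\mu(U)$. Summing over $U$, we get $\int_{K_m}\delta_j^{p'}d\mu\ge c\mu(K_m)$ for $m$ different values $j\ge m$. Since $K_m$ is covered by two intervals of $\D_m$ of measure $\sim\mu(K_m)$, we obtain $[\delta]_{p,q}^{q'}\ge cm$ for all $m$.

\emph{Proof of} (b). Suppose that such an $\Omega$ exists. We first show that, for large $n$, $\nu\in\mathcal N_{1/n}$ and Borel sets $S$,
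\begin{equation}\label{marg}
\nu\{(x,h):x+ih\in S\}\le C\mu(S),\qquad0\le i\le r .
\end{equation}
Split $S$ into finitely many Borel sets $S_k$ of diameter $<\xi$, and let $f:=\sum_k\pm\mathbf 1_{S_k}$. If $h\ge\xi$ and $x+ih\in S$, then $|\Delta_h^rf(x)|\ge1$ for at least half of the choices of signs. Average the inequality $\int|\Delta_h^rf|^pd\nu\le C\mu(S)$ over the signs and let $\xi\to0$. This gives \eqref{marg}.

Next, let $U\subset(0,1/2]$ be an interval, $N:=\lceil1/|U|\rceil$, and let $f$ be the hat function of height $1$ supported on $U$. By \eqref{vanish}, \eqref{chain2}, \eqref{real1} and Theorem~\ref{poly}, for $n\le N$,
\[
\|f\|\le C\E_{r,N}(f)\le CE_n(f)+C(n/N)^r\|f\| .
\]
So there is $\e=\e(r,p,L)>0$ such that $E_n(f)\ge c\|f\|$ for $n:=\lfloor\e N\rfloor$, provided that $|U|$ is small enough to make $n\ge1$.

Divide $K_m$, for large $m$, into $R$ equal parts $U$. They all give the same $n$, and $1/n\le2|U|/\e$. Call a part bad if it meets some $Z_j(1/n)$ or lies within $rA/n$ of an endpoint of $K_m$. The number of bad parts is bounded independently of $R$ and $m$. Fix $R$ larger than this bound, and choose a part $U$ that is not bad.

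For its hat function $f$, the local terms in \eqref{class} vanish. So some $\nu\in\mathcal N_{1/n}$ satisfies
\[
\int|\Delta_h^rf|^pd\nu\ge c\|f\|^p\ge c2^{-m},
\]
and only pairs $(x,h)$ with all nodes in $K_m$ contribute to the integral. Restrict $\nu$ to such pairs, map $K_m$ affinely onto $[0,1]$, and multiply by $2^m$. We obtain measures $\nu_m$ on the compact set $\{(x,h):h\ge0,\ 0\le x\le1-rh\}$. By \eqref{marg}, their images under the maps $(x,h)\mapsto x+ih$ are at most $C\psi_*\gamma_m$.

Along a subsequence, the rescaled hat function is one and the same continuous function $F$, and $\nu_m$ converges weakly to a measure $\nu_\infty$. Then $\int|\Delta_h^rF|^pd\nu_\infty\ge c$. On the other hand, the images of $\nu_\infty$ under the same maps are at most $C\psi_*\gamma$. Since $r\ge2$, the points $x$, $x+h$, $x+2h$ belong to $\psi(X)$ for $\nu_\infty$-almost all $(x,h)$. Hence $h=0$ almost everywhere, and $\int|\Delta_h^rF|^pd\nu_\infty=0$. This contradiction completes the proof.
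\end{proof}

\end{document}
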